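\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large Reducing the theoretical uncertainty in $\sin2\beta$\\[2mm]
with charm spin symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
The incalculable parts of the penguin amplitudes in $B_d\to J/\psi K^0$ and
$B_d\to\eta_cK^0$ are shown to be equal and opposite, at leading order in the
heavy-charm and large-energy expansions. The resulting sum rule gives $2\beta$
from the two CP asymmetries without $SU(3)$ flavour symmetry. Hadronic ranges
that leave an uncertainty of $0.68^\circ$ in $J/\psi K_S$ alone leave
$0.22^\circ$ in the sum rule, or $0.003$ in $\sin2\beta$. This figure allows for
$30\%$ symmetry breaking, a relative strong phase of up to $45^\circ$ and a
per-mille direct CP asymmetry in $J/\psi K_S$. Exploiting it requires a much
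better measurement of $B_d\to\eta_cK_S$ than exists today.
\end{quotation}

\section{Introduction}
\label{sec:intro}

The time-dependent CP asymmetry in $B_d\to J/\psi K_S$~\cite{BS} is the main
source of information on the $B_d$ mixing phase $\phi_d$, equal to $2\beta$ in
the Standard Model (SM). Single experiments now measure its amplitude $S$ with an
error of about $0.015$~\cite{CMS}. The doubly Cabibbo-suppressed penguin term
produces a shift $\Delta S=S-\sin\phi_d$ which may be nearly as large, and which
will eventually limit the measurement.

One way to estimate $\Delta S$ is to measure the penguin in a $b\to c\bar cd$
decay and use $SU(3)$. Fleischer proposed $B_s\to J/\psi K_S$ for this
purpose~\cite{Fl}. Ciuchini, Pierini and Silvestrini used
$B_d\to J/\psi\pi^0$~\cite{CPS05}, and in their update found
$\Delta S=0.00\pm0.02$~\cite{CPS11}. The approach was developed in
refs.~\cite{FJFM,Jung,LR,LNS}. The latest global fits are those of De Bruyn,
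Fleischer and Malami~\cite{DFMa,DFMb}. In ref.~\cite{DFMa} they assign
$0.3^\circ$ on $\phi_d$ to $SU(3)$ breaking, in addition to the errors of the
control channels.

The other way is to use QCD dynamics. After the estimates of
refs.~\cite{BMR,LM,GR}, Frings, Nierste and Wiebusch (FNW) established an
operator product expansion (OPE) for the up-quark loop~\cite{FNW}. It reduces the
problem essentially to one matrix element, that of a colour-octet operator with a
vector charm current. The decay rate does not fix it, being sensitive to the $V-A$
combination. FNW bounded it by $1/N_c$ and obtained $|\Delta\phi_d|\le0.68^\circ$,
or $|\Delta S|\le0.0086$. To our knowledge this is still the best limit that
assumes neither $SU(3)$ nor a model for the octet matrix elements.

Here we show that this matrix element can be eliminated, because it enters
$B_d\to\eta_cK_S$ with the opposite sign. The ingredients are known: the OPE of
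FNW, charm spin symmetry~\cite{BBL} and the large-energy limit~\cite{LEET}. The
two decay rates have long been compared within factorization~\cite{DT,Bec}.
Right-handed penguins are known to change sign between vector and pseudoscalar
mesons in charmless decays~\cite{BN}. The charge-conjugation rule used below is
also familiar from $B\to J/\psi K$ (see e.g.\ refs.~\cite{KR,LM}). What is new is
the relation between the non-factorizable matrix elements of the two channels,
and the determination of $\phi_d$ that follows from it.

\section{CP violation in $\mathbf{B_d\to J/\psi K^0}$ and
$\mathbf{B_d\to\eta_cK^0}$}
\label{sec:cp}

Let $X=\psi,\eta$ label the two channels. We write
\begin{equation}
{\cal A}(\bar B_d\to X\bar K^0)=\frac{G_F}{\sqrt2}\,N_X
\left(\lambda_cA^c_X+\lambda_uA^u_X\right),\qquad
\lambda_p=V_{pb}V_{ps}^*,
\end{equation}
with $\lambda_u/\lambda_c=\epsilon\,e^{-i\gamma}$ and a normalization $N_X$
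defined below. For the $\eta_c$ the amplitude is the residue at the resonance
pole. We omit CP violation in kaon mixing and the $B_d$ width difference, whose
effects can be corrected for separately~\cite{GKL}.

Both states $XK_S$ are CP odd. With $x_X=A^u_X/A^c_X$, their asymmetries are
governed by
\begin{equation}
\lambda_X=-e^{-i\phi_d}\,
\frac{1+\epsilon\,x_Xe^{-i\gamma}}{1+\epsilon\,x_Xe^{i\gamma}}
=-e^{-i(\phi_d+\kappa x_X)}+O(\epsilon^2x_X^2),\qquad
\kappa=2\epsilon\sin\gamma .
\end{equation}
The neglected term is below $0.1$~mrad. The observables are
$C_X=(1-|\lambda_X|^2)/(1+|\lambda_X|^2)$ and
$S_X=2\,{\rm Im}\lambda_X/(1+|\lambda_X|^2)\equiv(1-C_X^2)^{1/2}\sin\phi_X$, so
that
\begin{equation}
\phi_X-iC_X=\phi_d+\kappa\,x_X .
\label{eq:obs}
\end{equation}

Define $J_\mu=\bar s\gamma_\mu(1-\gamma_5)b$,
$J^a_\mu=\bar s\gamma_\mu(1-\gamma_5)T^ab$ and
\begin{align}
Q_{0V}&=J_\mu\,\bar c\gamma^\mu c, &
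Q_{0A}&=-J_\mu\,\bar c\gamma^\mu\gamma_5c,\nonumber\\
Q_{8V}&=J^a_\mu\,\bar c\gamma^\mu T^ac, &
Q_{8A}&=-J^a_\mu\,\bar c\gamma^\mu\gamma_5T^ac .
\end{align}
Our axial operators have the opposite sign to those of FNW. We use the operator
basis of ref.~\cite{BBNS}, in which $C_1\simeq1$.

The result of FNW is that the up-quark operators can be replaced by these four
local operators, up to corrections of order $\Lambda/\sqrt{q^2}$. Here $\Lambda$
is a hadronic scale and $q$ the charmonium momentum. At order $\alpha_s$ the up
loop gives $c_uQ_{8V}$, and they represent the chromomagnetic operator by
$c_gQ_{8V}$, with
\begin{equation}
c_u=\frac{\alpha_s}{3\pi}\,C_1\left(\ln\frac{q^2}{\mu^2}-\frac23-i\pi\right),
\qquad c_g=-\frac{\alpha_s}{\pi}\,\frac{m_b^2}{q^2}\,C_{8g}.
\label{eq:ope}
\end{equation}
They assume quark-hadron duality for the light-quark loop and no intrinsic
$u\bar u$ component in the charmonium. Their argument concerns the infrared
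structure of the $b\to sc\bar c$ diagrams and does not involve the spin of the
bound state. We therefore use it, with the same assumptions, in both channels.

The operators that contain charm fields are reduced by a Fierz transformation. A
colour-crossed operator equals one third of the singlet plus twice the octet, and
a $V\mp A$ charm current gives $Q_V\pm Q_A$. The coefficients $s^p_{V,A}$ of
$Q_{0V,0A}$ and $g^p_{V,A}$ of $Q_{8V,8A}$ in the term proportional to
$\lambda_p$ are then
\begin{align}
s^u_{V,A}&=C_3+C_9+\tfrac13(C_4+C_{10})
 \pm\left[C_5+C_7+\tfrac13(C_6+C_8)\right],\nonumber\\
g^u_V&=2(C_4+C_{10}+C_6+C_8)+c_g+c_u,\nonumber\\
g^u_A&=2(C_4+C_{10}-C_6-C_8),\label{eq:coef}\\
s^c_{V,A}&=s^u_{V,A}+C_2+\tfrac13C_1,\qquad
g^c_V=g^u_V-c_u+2C_1,\qquad g^c_A=g^u_A+2C_1 .\nonumber
\end{align}

Write $\langle Q\rangle_X=\langle X\bar K^0|Q|\bar B_d\rangle$ and set
\begin{equation}
N_\psi=\langle Q_{0V}\rangle_\psi,\quad N_\eta=\langle Q_{0A}\rangle_\eta,\quad
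v_X=\frac{\langle Q_{8V}\rangle_X}{N_X},\quad
a_X=\frac{\langle Q_{8A}\rangle_X}{N_X}.
\end{equation}
The four amplitudes become
\begin{equation}
A^p_\psi=s^p_V+g^p_Vv_\psi+g^p_Aa_\psi,\qquad
A^p_\eta=s^p_A+g^p_Vv_\eta+g^p_Aa_\eta .
\label{eq:amps}
\end{equation}
We have dropped $\langle Q_{0A}\rangle_\psi$ and $\langle Q_{0V}\rangle_\eta$.
They are of relative order $1/N_c^2$ and would change our result by less than
$0.1$~mrad.

Eliminating $a_\psi$ from the first pair of amplitudes and $v_\eta$ from the
second gives
\begin{align}
g^c_AA^c_\psi\,(x_\psi-\xi_\psi)&=k_\psi+D\,v_\psi,\label{eq:psi}\\
g^c_VA^c_\eta\,(x_\eta-\xi_\eta)&=k_\eta-D\,a_\eta,\label{eq:eta}
\end{align}
where
\begin{gather}
\xi_\psi=\frac{g^u_A}{g^c_A},\qquad \xi_\eta=\frac{g^u_V}{g^c_V},\qquad
D=g^c_Ag^u_V-g^u_Ag^c_V,\nonumber\\
k_\psi=g^c_As^u_V-g^u_As^c_V,\qquad k_\eta=g^c_Vs^u_A-g^u_Vs^c_A
\end{gather}
are short-distance quantities. The term $Dv_\psi$ dominates the bound of FNW. The
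same $D$ appears in eq.~(\ref{eq:eta}) with the opposite sign, so we need to
relate $a_\eta$ to $v_\psi$.

\section{Cancellation of the unknown penguin between the two channels}
\label{sec:rule}

We claim that
\begin{equation}
\delta\equiv v_\psi-a_\eta
=O\!\left(\frac{\Lambda}{m_c},\ \frac{\Lambda}{E_K},\ \alpha_s\right)
\times\left(\hbox{a generic octet matrix element}\right),
\label{eq:delta}
\end{equation}
where $E_K$ is the kaon energy and $\Lambda/m_c$ stands for the parameter of the
non-relativistic expansion. Soft interactions between the charm pair and the
other quarks need not be weak. The derivation has three steps. We work in the
charmonium rest frame, with the kaon moving along the third axis.

First we use spin symmetry. Let $t$ be $1$ or $T^a$. At leading order in
non-relativistic QCD~\cite{BBL}, and up to phases that cancel in $v_\psi$ and
$a_\eta$,
\begin{equation}
\bar c\gamma^it\,c\to\psi^\dagger\sigma^it\,\chi,\qquad
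\bar c\gamma^0\gamma_5t\,c\to\psi^\dagger\sigma^0t\,\chi,\qquad\sigma^0=1 .
\end{equation}
The other components of the currents carry a derivative divided by $m_c$. The
leading Lagrangian, which contains all chromoelectric dipole transitions, is
invariant under separate rotations of the $c$ and $\bar c$ spins.

Under this $SU(2)\times SU(2)$ the four bilinears form a $(2,2)$ multiplet. So do
the four states $X_0=\eta_c$ and $X_i=J/\psi$ polarized along the axis $i$. The
$B$ meson, the kaon and any operator $\Gamma$ free of charm fields are singlets.
By Schur's lemma,
\begin{equation}
\langle X_\beta\bar K^0|\,\Gamma\cdot\psi^\dagger\sigma^\alpha t\,\chi\,
|\bar B_d\rangle=\delta^{\alpha\beta}M_t[\Gamma],
\end{equation}
where $M_t$ is linear in $\Gamma$ and independent of $\alpha$. We call it $M_1$
for $t=1$ and $M_8$ for $t=T^a$. The $J/\psi$ is longitudinal in this decay, so
\begin{equation}
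v_\psi=\frac{M_8[J^{a\,3}]}{M_1[J^3]},\qquad
a_\eta=\frac{M_8[J^{a\,0}]}{M_1[J^0]} .
\label{eq:ratios}
\end{equation}

Second, we use the large energy of the kaon. With $n=(1,0,0,1)$,
\begin{equation}
J^{a\,0}-J^{a\,3}=\bar s\,(n\cdot\gamma)(1-\gamma_5)T^ab ,
\end{equation}
and likewise for the singlet current. The matrix $n\cdot\gamma$ annihilates the
large components of a quark field moving along $n$, and soft gluons preserve this
property at leading power~\cite{LEET}. The two numerators in
eq.~(\ref{eq:ratios}) thus agree up to $O(\Lambda/E_K)$, as do the two
denominators. Hence $v_\psi=a_\eta$ in the limit considered. The accuracy of this
step can be tested on the factorized denominators. Their ratio is
$(m_B^2-m_K^2)f_0/(2m_Bp\,f_+)\simeq1.1$, with $p$ the kaon momentum in the $B$
frame and $f_0/f_+\simeq0.7$~\cite{HPQCD}.

The third step is needed because the octet matrix elements are themselves small.
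The terms just considered require two gluons to turn an $S$-wave octet into an
$S$-wave singlet. Three mechanisms not covered by the argument can do so with one
gluon: a chromomagnetic transition, $P$-wave production followed by a
chromoelectric transition, and the exchange of a hard gluon. They can be as large
as the terms in eq.~(\ref{eq:ratios}), so we must show that they are absent from
$v_\psi$ and $a_\eta$.

Regard the gluon field of the other partons as a background. It couples to the
colour current ${\cal J}^b$ of the charm system, binding gluons included. Since
$X$ is a colour singlet, the term linear in the background is proportional to
\begin{equation}
\sum_a\langle X|\,T\{\bar c\,\Gamma_cT^ac(0)\ {\cal J}^a_\nu(y)\}\,|0\rangle .
\label{eq:furry}
\end{equation}
Charge conjugation replaces $T^a$ by $-(T^a)^T$ in a vector current, including
${\cal J}$, and by $+(T^a)^T$ in an axial one. The operator in
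eq.~(\ref{eq:furry}) therefore has $C=+1$ for $\Gamma_c=\gamma^\mu$ and cannot
create a $J/\psi$. It has $C=-1$ for $\Gamma_c=\gamma^\mu\gamma_5$ and cannot
create an $\eta_c$. This holds for any gluon momentum, and in particular for
spectator scattering at any twist.\footnote{In the NDR scheme the subtraction of
evanescent operators leaves a finite one-loop term. It amounts to
$Q_{8V}\pm Q_{8A}\to Q_{8V}\pm Q_{8A}+c_\pm(Q_{0V}\pm Q_{0A})$. This shifts both
$v_\psi$ and $a_\eta$ by $(c_++c_-)/2$ and cancels in $\delta$.}

All one-gluon terms thus belong to $a_\psi$ and $v_\eta$, which were eliminated
without approximation in eqs.~(\ref{eq:psi}) and (\ref{eq:eta}). Every remaining
correction to eq.~(\ref{eq:ratios}) has at least two gluons, together with a
spin-dependent vertex, an extra derivative or a hard exchange. It costs a further
power of $\Lambda/m_c$ or $\alpha_s$. This establishes eq.~(\ref{eq:delta}).

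We now add eqs.~(\ref{eq:psi}) and (\ref{eq:eta}) and use eq.~(\ref{eq:obs}).
Define
\begin{equation}
z_X=\phi_X-iC_X-\kappa\xi_X,\qquad w_\psi=g^c_A|A^c_\psi|,\qquad
w_\eta=g^c_V|A^c_\eta| ,
\end{equation}
which follow from the CP asymmetries and the rates, and let
$\theta=\arg(A^c_\eta/A^c_\psi)$. The result is the sum rule
\begin{equation}
\boxed{\ w_\psi\,(z_\psi-\phi_d)+w_\eta\,e^{i\theta}\,(z_\eta-\phi_d)
=\kappa R\,e^{-i\arg A^c_\psi}\ }
\label{eq:rule}
\end{equation}
with
\begin{equation}
R=k_\psi+k_\eta+D\,\delta .
\end{equation}
No octet matrix element survives in $R$ at leading order. In the special case
$w_\psi=w_\eta$ and $\theta=0$, the real part gives
\begin{equation}
\left|\,\phi_d-\tfrac12(\phi_\psi+\phi_\eta)
+\tfrac12\kappa\,{\rm Re}(\xi_\psi+\xi_\eta)\right|
\le\frac{\kappa|R|}{2w_\psi}.
\label{eq:simple}
\end{equation}

In general $\theta$ is not known, but only a rough limit on it is needed. Suppose
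that $|R|\le R_0$ and $|\theta|\le\theta_0\le90^\circ$, with $\arg A^c_\psi$
arbitrary. Then all the values of $\phi_d$ that satisfy eq.~(\ref{eq:rule}) for
given data lie in an interval of half-width
\begin{equation}
h=\frac{\kappa R_0+w_\psi|C_\psi|}{w_<+w_>\cos\theta_0},
\label{eq:h}
\end{equation}
where $w_<$ and $w_>$ are the smaller and the larger of the two weights.

To prove this, set $\tau={\rm Re}\,z_\psi-\phi_d$ and
$u={\rm Re}\,z_\psi-z_\eta$, and call $N$ the numerator of eq.~(\ref{eq:h}).
Since $\xi_\psi$ is real, $z_\psi-\phi_d=\tau-iC_\psi$. Also
$z_\eta-\phi_d=\tau-u$. Equation~(\ref{eq:rule}) then implies
\begin{equation}
\left|\tau\,(w_\eta+w_\psi e^{-i\theta})-w_\eta u\right|\le N .
\end{equation}
The number $u$ is fixed by the data, so two solutions $(\tau_1,\theta_1)$ and
$(\tau_2,\theta_2)$ obey $|E|\le2N$, where
\begin{equation}
E=\tau_1(w_\eta+w_\psi e^{-i\theta_1})-\tau_2(w_\eta+w_\psi e^{-i\theta_2}).
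\end{equation}
If $\tau_1\ge\tau_2\ge0$, then
\begin{align}
{\rm Re}(e^{i\theta_1}E)&=(\tau_1-\tau_2)\,w_\eta\cos\theta_1
+w_\psi\left[\tau_1-\tau_2\cos(\theta_1-\theta_2)\right]\nonumber\\
&\ge(\tau_1-\tau_2)(w_\psi+w_\eta\cos\theta_0).
\end{align}
The case of two negative values follows by changing the sign of $E$. If
$\tau_1\ge0\ge\tau_2$, then
${\rm Re}\,E\ge(\tau_1-\tau_2)(w_\eta+w_\psi\cos\theta_0)$. In every case
$|E|\ge|\tau_1-\tau_2|(w_<+w_>\cos\theta_0)$, so $|\tau_1-\tau_2|\le2h$.

\section{Size of the remaining theoretical uncertainty}
\label{sec:num}

Turning eq.~(\ref{eq:h}) into a number requires ranges for $R$ and $\theta$. Like
the allowances for $SU(3)$ breaking and the $1/N_c$ range of FNW, these are
estimates and not rigorous bounds.

\begin{table}[tb]
\centering
\begin{tabular}{|cc|cc|cc|}
\hline
$C_1$ & $1.081$ & $C_7/\alpha$ & $-0.011$ & $m_b$ & $4.2$ GeV\\
$C_2$ & $-0.190$ & $C_8/\alpha$ & $0.060$ & $q^2$ & $9.25$ GeV$^2$\\
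$C_3$ & $0.014$ & $C_9/\alpha$ & $-1.254$ & $\alpha_s$ & $0.224$\\
$C_4$ & $-0.036$ & $C_{10}/\alpha$ & $0.223$ & $\epsilon$ & $0.0205$\\
$C_5$ & $0.009$ & $C_{8g}$ & $-0.151$ & $\gamma$ & $66^\circ$\\
$C_6$ & $-0.042$ & $\alpha$ & $1/129$ & $\kappa$ & $37.5$ mrad\\
\hline
\end{tabular}
\caption{Parameters at $\mu=m_b$. The Wilson coefficients are the NDR values of
ref.~\cite{BBNS}, and $q^2$ is the mean of the two squared charmonium masses.}
\label{tab:in}
\end{table}

The parameters of Table~\ref{tab:in} give
\begin{align}
s^u_V&=-0.0121, & s^u_A&=-0.0022, & g^u_V&=-0.165-0.081i, & g^u_A&=0.0145,
\nonumber\\
s^c_V&=0.158, & s^c_A&=0.168, & g^c_V&=2.031, & g^c_A&=2.177,
\end{align}
and hence
\begin{equation}
k_\psi=-0.0286,\qquad k_\eta=0.0232+0.0136i,\qquad D=-0.39-0.18i .
\end{equation}
The real parts of $k_\psi$ and $k_\eta$ largely cancel. Table~\ref{tab:out} shows
that $|k_\psi+k_\eta|\simeq0.015$ at all three scales. It also shows that the
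calculable shift of the mean phase in eq.~(\ref{eq:simple}) is stable at about
$-1.4$~mrad.

\begin{table}[tb]
\centering
\begin{tabular}{|c|ccc|}
\hline
$\mu$ & $m_b/2$ & $m_b$ & $2m_b$\\
\hline
$\alpha_s$ & $0.286$ & $0.224$ & $0.186$\\
$\xi_\psi$ & $0.014$ & $0.007$ & $0.003$\\
$\xi_\eta$ & $-0.093-0.052i$ & $-0.081-0.040i$ & $-0.071-0.032i$\\
$k_\psi+k_\eta$ & $-0.011+0.010i$ & $-0.005+0.014i$ & $-0.003+0.015i$\\
$\frac12\kappa\,{\rm Re}(\xi_\psi+\xi_\eta)$
 & $-1.5$ mrad & $-1.4$ mrad & $-1.3$ mrad\\
\hline
\end{tabular}
\caption{Short-distance quantities, computed from the coefficients of
ref.~\cite{BBNS} at three scales.}
\label{tab:out}
\end{table}

The weights follow from the rates, since $N_\psi$ and $N_\eta$ factorize up to
$O(1/N_c^2)$. The $J/\psi K$ rate gives $|A^c_\psi|\simeq0.28$~\cite{FNW}, and
\begin{equation}
\frac{\Gamma(B\to\eta_cK)}{\Gamma(B\to J/\psi K)}
=\frac{(m_B^2-m_K^2)^2\,p_\eta}{4m_B^2\,p_\psi^3}
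\left[\frac{f_{\eta_c}f_0(m_{\eta_c}^2)}{f_{J/\psi}f_+(m_{J/\psi}^2)}\right]^2
\left|\frac{A^c_\eta}{A^c_\psi}\right|^2 .
\end{equation}
The kinematic factor is $2.5$, and the measured ratio for charged $B$ mesons is
about $1.08$~\cite{PDG}. With $f_{\eta_c}/f_{J/\psi}=0.93$~\cite{Bec} and
$f_0/f_+\simeq0.7$, we find $|A^c_\eta/A^c_\psi|=1.0$ to about $10\%$. We
therefore use $w_\psi=0.61$ and $w_\eta=0.57$. The error on their ratio can be
reduced by better data and lattice input, and we count it with the experimental
errors.

For $m_c\ll m_b$ the left-handed tree operator has the same leading-power kernel
for a pseudoscalar and a longitudinal vector~\cite{BN}, and spin symmetry equates
the two distribution amplitudes. One thus expects $A^c_\eta\simeq A^c_\psi$, and
the moduli agree with this. We allow $\theta_0=45^\circ$, so that the two
amplitudes may differ by three quarters of their size.

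For $\delta$ we start from the range of FNW, in which each octet matrix element
can be as large as $1/3$. Taking $0.3$ for the suppression factor in
eq.~(\ref{eq:delta}) gives $|\delta|\le0.1$, with any phase.

The truncation of the OPE adds further terms to $R$, which we estimate as follows.
\begin{itemize}
\item An error $\Delta g$ in $g^u_V$ adds
$\Delta g\,(A^c_\eta-s^c_A+g^c_A\delta)$. We take $|\Delta g|=0.03$, comparable
to the scale variation of $g^u_V$. The first two terms give at most $0.014$. The
third is covered by raising $|D|$ from $0.43$ to $0.5$.
\item The factor $m_b^2/q^2$ in $c_g$ is appropriate to the transverse part of
the current, and becomes $1$ for the longitudinal part. The difference, times an
octet matrix element of $1/3$, gives $0.007$.
\item The $\eta_c$ can be produced by two gluons at order $\alpha_s^2$, and the
$J/\psi$ by a photon from the up loop. An error of $0.003$ in $s^u_{V,A}$ gives
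$0.006$.
\item A power correction of $15\%$ on $c_u$ gives $0.009$ in each channel.
\end{itemize}
In quadrature these amount to $0.02$. Adding this linearly to the two hadronic
terms,
\begin{equation}
R_0=0.015+0.5\times0.1+0.02=0.085 .
\end{equation}

The last ingredient of eq.~(\ref{eq:h}) is $C_\psi$, which is measured together
with $S_\psi$. The LHCb result on $B^+\to J/\psi\pi^+$~\cite{LHCbACP}, rescaled by
CKM factors, suggests that $|C_\psi|$ will turn out to be slightly below
$10^{-3}$. For $|C_\psi|\le10^{-3}$ we obtain
\begin{equation}
h=3.8\ {\rm mrad}=0.22^\circ,\qquad
\delta_{\rm th}(\sin2\beta)=h\cos2\beta\simeq0.003 .
\label{eq:final}
\end{equation}
Allowing $\theta_0=90^\circ$ would give $0.38^\circ$. Doubling the range of
$\delta$ would give $0.32^\circ$, and each further $10^{-3}$ in $|C_\psi|$ adds
$0.035^\circ$.

For comparison, apply the same ranges to $J/\psi K_S$ alone.
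Equation~(\ref{eq:psi}) leaves an uncertainty
$\kappa(|k_\psi|+0.5/3)/w_\psi=0.69^\circ$, which reproduces the bound of FNW. The
sum rule gains a factor of three on it, because the unknown now appears one order
higher in the expansion. Equation~(\ref{eq:final}) is also below the $0.3^\circ$
assigned to $SU(3)$ breaking in ref.~\cite{DFMa}, although that error is of a
different kind and depends on the measured size of the penguin. It is about seven
times smaller than the uncertainty of ref.~\cite{CPS11}.

The gain concerns the theoretical error only, and the sum rule does not improve
the total error on $\phi_d$ today. BaBar measured $S_\eta$ with an error of about
$0.17$~\cite{BaBar}, while about $0.005$ is needed to match
eq.~(\ref{eq:final}).

In the meantime the control channels remain the practical tool, and the standard
method~\cite{Fl,CPS05} can be updated with the new CMS result. The averages are
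now $S=-0.06\pm0.17$ for $B_s\to J/\psi K_S$~\cite{CMS,LHCbBs} and
$S=-0.87\pm0.11$ for $B_d\to J/\psi\pi^0$~\cite{DFMb,BelleII}. The direct
asymmetries are compatible with zero, and we neglect them. With exact $SU(3)$ and
no exchange topologies both phases are shifted by the same angle $\omega$, and
$\phi_\psi-\phi_d\simeq-0.053\,\omega$. For $\phi_\psi=45.1^\circ$~\cite{DFMb} and
the SM value $\phi_s=-2.1^\circ$,
\begin{equation}
\chi^2=\left[\frac{\sin(\phi_s+\omega)+0.06}{0.17}\right]^2
+\left[\frac{\sin(\phi_d+\omega)-0.87}{0.11}\right]^2
\end{equation}
equals $2.2$, $1.2$ and $2.2$ at $\omega=0$, $6.5^\circ$ and $13^\circ$. Hence
$\Delta S=-0.004\pm0.004$ for $J/\psi K_S$, before $SU(3)$ breaking is included.

As the control channels improve, $SU(3)$ breaking will come to dominate that
estimate, and eq.~(\ref{eq:rule}) provides a determination that is free of it.
The relation $v_\psi=a_\eta$ can itself be tested in $B_s\to J/\psi K_S$ and
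$B_s\to\eta_cK_S$, where the penguin is not Cabibbo suppressed. Since
$B_d\to\eta_cK^0$ is as frequent as $B_d\to J/\psi K^0$, the obstacle is the
reconstruction of hadronic $\eta_c$ decays and their separation from the
non-resonant background. A study of this channel at a high-luminosity $Z$ factory
would show whether the required precision can be reached.

\end{document}
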